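\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\bD}{\mathbf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sheaves invertible for convolution and support functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all complexes of sheaves on a real vector space which are invertible for convolution, with no assumption of constructibility or on the support. Up to a shift, they correspond to continuous positively homogeneous functions on the dual space, and they form the completion of the group of virtual polytopes of Pukhlikov and Khovanskii.
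\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{main}
F*G\cong \kk_{\{0\}}
\end{equation}
in two unknown complexes of sheaves on a real vector space $V$ of dimension $n\geq 1$. Here $F,G$ belong to the bounded derived category $\bD(V)$ of sheaves of vector spaces over a field $\kk$, and
$$F*G:=Rs_!(F\boxtimes G),\qquad s(x,y)=x+y.$$
Call $F$ {\em invertible} if \eqref{main} holds for some $G$.

For compact convex sets one has $\kk_A*\kk_B\cong\kk_{A+B}$, so convolution extends Minkowski addition. Moreover, $\kk_A$ is invertible. An invertible sheaf is thus a geometric object which can be added and subtracted like a convex body. The problem is to list all such objects.

\subsection{The sheaf attached to a homogeneous function}

Let $W$ be the dual space of $V$. Call a function $h:W\to\R$ {\em homogeneous} if $h(\lambda\xi)=\lambda h(\xi)$ for all $\lambda\geq0$. Let $\cH$ be the group of continuous homogeneous functions. It contains the support function $h_A(\xi)=\max_{x\in A}\la x,\xi\ra$ of every non-empty compact convex set $A$.

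Let $p:V\times W\to V$ be the projection. For $h\in\cH$, set
\begin{equation}\label{Kh}
K_h:=Rp_!\,\kk_{\{(x,\xi)\,:\,\la x,\xi\ra\leq h(\xi)\}}[n]\ \in\ \bD(V).
\end{equation}
We will see that $K_{h_A}\cong\kk_A$.

\subsection{Formulation of the results}

\begin{Thm}\label{T1}
An object of $\bD(V)$ is invertible if and only if it is isomorphic to $K_h[d]$ for some $h\in\cH$ and $d\in\Z$. The pair $(h,d)$ is unique, and $K_h*K_g\cong K_{h+g}$. Hence the group of isomorphism classes of invertible objects is isomorphic to
$$C^0(S^{n-1},\R)\times\Z.$$
The same is true for sheaves of abelian groups.
\end{Thm}

Finiteness properties of $K_h$ can be read off from the regularity of $h$. Call $h$ {\em subanalytic} if its graph over the unit sphere is subanalytic.

\begin{Thm}\label{T2}
Let $F\in\bD(V)$ have compact support. The following are equivalent:

a) $F$ is invertible;

b) $F\cong K_h[d]$, where $h$ is Lipschitz;

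c) $H^\bullet(V;F)$ has total dimension one, and the restriction $H^\bullet(V;F)\to H^\bullet(\Pi;F)$ is surjective for every closed half-space $\Pi$;

d) $R\xi_!F\in\bD(\R)$ is invertible for every $\xi\in W$.

\noindent Every Lipschitz $h\in\cH$ occurs in b). The object $F$ in b) is $\R$-constructible if and only if $h$ is subanalytic.
\end{Thm}

Let $CF_c(V)$ be the ring of compactly supported subanalytically constructible functions $V\to\Z$, with the Euler convolution \cite{Vi,Sch}. Taking the Euler characteristic of stalks turns convolution of constructible sheaves into convolution of functions.

\begin{Thm}\label{T3}
Every unit of $CF_c(V)$ is the Euler characteristic of an invertible $\R$-constructible object with compact support. This object is unique up to an isomorphism and an even shift.
\end{Thm}

Finally, let $\dist$ be the convolution distance of \cite{KS18}; its definition is recalled in Sec.~\ref{distance}.

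\begin{Thm}\label{T4}
We have $\dist(K_h,K_g)=\max_{|\xi|=1}|h(\xi)-g(\xi)|$.
\end{Thm}

Differences of support functions of polytopes are dense in $\cH$. Thus the invertible objects with $d=0$ form the completion of the group of virtual polytopes.

Let us comment on earlier work. Schapira \cite{Sch} showed that the indicator of a compact convex subanalytic set is a unit of $CF_c(V)$. Pukhlikov and Khovanskii \cite{PK} showed that the polyhedral units are, up to a sign, the virtual polytopes. The corresponding sheaves occur in toric mirror symmetry \cite{FLTZ,Zh}, and Martinez-Maure \cite{MM} treated hedgehogs with analytic support functions by Euler calculus.

Br\"ocker \cite{Br} attached to every constructible function a support function with values in the group ring $\Z[\R]$, and related compactness of the support to a Lipschitz condition; see also \cite{Be}. The description of the units of $CF_c(V)$ which we derive on the way to Theorem~\ref{T3} should be credited to that work. What we add there is the lifting to sheaves and its uniqueness.

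Invertibility of constructible sheaves is the subject of the recent paper of Benchoufi \cite{Ben}. We do not use its results, and we claim no priority for the case $n=1$ or for the tests c), d) when $F$ is constructible. Our main result is Theorem~\ref{T1}. We know of no earlier determination of all invertible objects of $\bD(V)$ for $n\geq2$. Many of them do not come from convex bodies, see Sec.~\ref{examples}.

\subsection{Outline of the proof}

\subsubsection{Passing to half-spaces}
We replace $F$ with an object $\widehat F$ on $W\times\R$ whose stalks are the cohomology of $F$ on closed half-spaces. This is Tamarkin's version \cite{T} of the Fourier--Sato transform. It is inverted by a kernel computation which appears, for $n=2$, in \cite[Sec.~4.2, 5.3]{GT}. The transform turns \eqref{main} into a family of equations on the line, parametrized by $\xi\in W$.

\subsubsection{Solving the equation on each line}
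Our sheaves are arbitrary, so they need not split into sums of interval sheaves. We use interval {\em subsheaves} instead. The underived convolution is left exact, and this forces all such subsheaves to end at one and the same point $h(\xi)$ (Sec.~\ref{point}).

\subsubsection{Gluing the lines}
The sets $\{h<a\}$ and $\{h>a\}$ turn out to be the loci of non-zero stalks of two subsheaves of $\kk_W$. They are therefore open, and $h$ is continuous (Sec.~\ref{family}).

\section{Conventions and Notations}

We fix a Euclidean norm on $V$, the dual norm on $W$, and an orientation of $W$. The coefficient ring $\kk$ is a field, except in Sec.~\ref{integers}.

\subsection{Sheaves}
We follow the notation of \cite{KS}. Base change, the projection formula and the K\"unneth formula for $Rf_!$ \cite[Ch.~II]{KS} are used freely. In particular, the stalk of $Rf_!F$ at $y$ is $R\Gamma_c(f^{-1}y;F)$. The symbol $f_!$ denotes the underived functor, which is left exact. We need three simple facts.

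--- If the stalks of $F$ vanish outside a locally closed set $Z$, then $F\cong F_Z$.

--- If $f:Z\to Y$ is proper and its fibers are non-empty convex sets, then $Rf_!\kk_Z\cong\kk_Y$.

--- The points where a subsheaf of $\kk_Y$ has a non-zero stalk form an open subset of $Y$. Every quotient sheaf of $\kk_Y$ is of the form $\kk_Z$, with $Z$ closed in $Y$.

\subsection{Negligible sets}
Call a locally closed subset $Z$ of a vector space {\em negligible} if $R\Gamma_c(Z;\kk)=0$. The empty set, a half-open interval and a closed ray are negligible. So is any set admitting a continuous map with negligible fibers, for instance a closed half-space. The complement of a non-empty open convex set $U\subset W$ is negligible, because $R\Gamma_c(U;\kk)\to R\Gamma_c(W;\kk)$ is an isomorphism.

\subsection{Objects on $W\times\R$}
Let $t$ be the coordinate on $\R$. For $P\in\bD(W\times\R)$, let $P_\xi\in\bD(\R)$ be the restriction to $\{\xi\}\times\R$. Given $P,Q\in\bD(W\times\R)$, let $P\boxtimes_WQ\in\bD(W\times\R^2)$ be the tensor product of their pull-backs under $(\xi,t_1,t_2)\mapsto(\xi,t_1)$ and $(\xi,t_1,t_2)\mapsto(\xi,t_2)$. Set
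$$P\star Q:=Rs_!(P\boxtimes_WQ),\qquad s(\xi,t_1,t_2)=(\xi,t_1+t_2).$$
Then $(P\star Q)_\xi\cong P_\xi*Q_\xi$.

For an upper semicontinuous function $h:W\to\R$, set
$$E_h:=\kk_{\{(\xi,t)\,:\,t\leq h(\xi)\}}.$$
If such an $h$ is homogeneous, we still define $K_h$ by \eqref{Kh}.

\subsection{The categories $\cC$ and $\cC_W$}
Let $\cC\subset\bD(\R)$ consist of all $P$ such that
\begin{equation}\label{defC}
R\Gamma_c((a,\infty);P)=0\quad\text{for all }a\in[-\infty,\infty).
\end{equation}
Let $\cC_W\subset\bD(W\times\R)$ consist of all $P$ such that $P_\xi\in\cC$ for every $\xi$.

\section{The transform and the main results}

In this section we reduce the theorems of the Introduction, over a field, to an invertibility criterion in $\cC_W$ (Theorem~\ref{crit}). The criterion is proved in Sec.~\ref{point} and \ref{family}.

\subsection{Definition and inversion}
Let $q_1:V\times W\times\R\to V$ and $q_2:V\times W\times\R\to W\times\R$ be the projections. For $F\in\bD(V)$, set
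$$\widehat F:=Rq_{2!}\big(q_1^{-1}F\otimes\kk_{\{t\leq\la x,\xi\ra\}}\big),$$
so that
\begin{equation}\label{stalk}
\widehat F_{(\xi,t)}\cong R\Gamma_c(\{x:\la x,\xi\ra\geq t\};F).
\end{equation}
The restriction of the constant sheaf to $\{t\leq\la x,\xi\ra\}$ gives a morphism
\begin{equation}\label{res}
c_F:R\Gamma_c(V;F)\otimes\kk_{W\times\R}\to\widehat F.
\end{equation}
Its stalks are the restriction maps from $V$ to the sets in \eqref{stalk}.

Let $i:V\times W\to W\times\R$ be given by $i(x,\xi)=(\xi,\la x,\xi\ra)$. For $P\in\bD(W\times\R)$, set $I(P):=Rp_!\,i^{-1}P[n]$. By definition, $I(E_h)=K_h$.

\begin{Lemma}\label{basic}
1) $\widehat{F*G}\cong\widehat F\star\widehat G$. Also $E_h\star E_g\cong E_{h+g}$ for continuous $h,g$.

2) $I(\widehat F)\cong F$.

3) $\widehat F\in\cC_W$.
\end{Lemma}

\textsc{Proof.} 1) Both sides are obtained from $F\boxtimes G$ by means of a kernel on $V\times V\times W\times\R$. On the left, the kernel is the constant sheaf on $\{t\leq\la x+y,\xi\ra\}$. On the right, it is the direct image of the constant sheaf on
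$$\{t_1\leq\la x,\xi\ra,\ t_2\leq\la y,\xi\ra\}$$
under $t=t_1+t_2$. The second set is mapped properly onto the first, and the fibers are compact intervals. So the kernels are isomorphic. The same argument applies to $E_h\star E_g$.

2) The functor $F\mapsto I(\widehat F)$ has the kernel $Rr_!\kk_Y[n]$, where
$$Y=\{(x,y,\xi):\la x-y,\xi\ra\geq0\},\qquad r(x,y,\xi)=(x,y).$$
Off the diagonal $\Delta\subset V\times V$, the fibers of $Y$ are closed half-spaces, which are negligible. Over $\Delta$, the set $Y$ equals $\Delta\times W$. Thus the kernel is $\kk_\Delta$.

3) The complex $R\Gamma_c((a,\infty);\widehat F_\xi)$ is the compactly supported cohomology of the pull-back of $F$ to $\{(x,t):a<t\leq\la x,\xi\ra\}$. The fibers of this set over $V$ are negligible. $\Box$

\subsection{The transform of $K_h$}

\subsubsection{Convex sets}
\begin{Lemma}\label{convex}
Let $A$ be a non-empty compact convex set. Then $K_{h_A}\cong\kk_A$ and $\widehat{\kk_A}\cong E_{h_A}$.
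\end{Lemma}

\textsc{Proof.} The set $\{(x,\xi,t):x\in A,\ t\leq\la x,\xi\ra\}$ projects properly onto $\{t\leq h_A(\xi)\}$, with non-empty convex fibers. This gives the second isomorphism. Applying $I$ gives the first. $\Box$

In particular, $K_0\cong\kk_{\{0\}}$ and $\widehat{\kk_{\{0\}}}\cong E_0$.

\subsubsection{The general case}
\begin{Lemma}\label{hatK}
Let $g\leq h$ be upper semicontinuous homogeneous functions.

1) The stalks of $\widehat{K_g}$ vanish for $t>g(\xi)$.

2) The restriction morphism $K_h\to K_g$ induces an isomorphism on the stalks of the transforms for $t\leq g(\xi)$.

3) $\widehat{K_g}\cong E_g$ and $R\Gamma_c(V;K_g)\cong\kk$. The morphism $c_{K_g}$ is an isomorphism on stalks for $t\leq g(\xi)$.
\end{Lemma}

\textsc{Proof.} 1) The stalk at $(\xi,t)$ is $R\Gamma_c(Y;\kk)[n]$, where
$$Y=\{(x,\eta):\la x,\eta\ra\leq g(\eta),\ \la x,\xi\ra\geq t\}.$$
If $\xi=0$, then $t>0$ and $Y$ is empty. Let $\xi\neq0$, and consider the fiber of $Y$ over $\eta$.

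--- If $\xi,\eta$ are independent, it is a product of two closed rays and $\R^{n-2}$.

--- If $\eta=\lambda\xi$ with $\lambda\leq0$, it is a closed half-space.

--- If $\eta=\lambda\xi$ with $\lambda>0$, it is empty, because $t>g(\xi)$.

\noindent All these sets are negligible.

2) We have to show that, for $t\leq g(\xi)$, the set
$$\{(x,\eta):g(\eta)<\la x,\eta\ra\leq h(\eta),\ \la x,\xi\ra\geq t\}$$
is negligible. Its fiber over $\eta=0$ is empty. Let $\eta\neq0$ and put $u=\la x,\eta\ra$. The first condition confines $u$ to a half-open interval, possibly empty. The second condition acts as follows.

--- If $\xi,\eta$ are independent, it constrains a different coordinate.

--- If $\xi=0$, or $\eta=\lambda\xi$ with $\lambda>0$, it holds automatically.

--- If $\eta=\lambda\xi$ with $\lambda<0$, it reads $u\leq\lambda t$, so the range of $u$ stays half-open or becomes empty.

\noindent In each case the fiber is negligible.

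3) The function $g$ is bounded above on the unit sphere. So we may take $h=h_B$, where $B$ is a large closed ball. Put $H=\{t\leq g(\xi)\}$. By 1), 2) and Lemma~\ref{convex},
$$\widehat{K_g}\cong(\widehat{K_g})_H\cong(\widehat{K_h})_H\cong(E_h)_H=E_g.$$
The stalk at $(0,0)$ gives $R\Gamma_c(V;K_g)\cong\kk$. The morphism $c_{K_g}$ is now a section of the constant sheaf on $H$, and this section generates the stalk at $(0,0)$. The set $H$ is a cone, hence connected, so the section generates every stalk on $H$. $\Box$

\subsection{The criterion. Proof of Theorem \ref{T1} over a field}

\begin{Thm}\label{crit}
Let $P,Q\in\cC_W$ satisfy $P\star Q\cong E_0$. Then $P\cong E_h[d]$ for some continuous function $h:W\to\R$ and some integer $d$.
\end{Thm}

Let us deduce Theorem~\ref{T1}. For $h,g\in\cH$, Lemmas~\ref{basic} and \ref{hatK} give
$$K_h*K_g\cong I(\widehat{K_h}\star\widehat{K_g})\cong I(E_{h+g})=K_{h+g}.$$
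Thus $K_h[d]$ is invertible, with the inverse $K_{-h}[-d]$. Its transform $E_h[d]$ determines $h$ and $d$.

Conversely, suppose \eqref{main} holds. Theorem~\ref{crit} applies to $\widehat F$ and $\widehat G$, so $\widehat F\cong E_h[d]$ with $h$ continuous. By \eqref{stalk}, the stalks of $\widehat F$ at $(\xi,t)$ and at $(\lambda\xi,\lambda t)$ are isomorphic for $\lambda>0$. Hence $h$ is homogeneous, and $F\cong I(\widehat F)\cong K_h[d]$. $\Box$

\subsection{Objects with compact support}

\subsubsection{The support of $K_h$}
\begin{Prop}\label{support}
Let $h\in\cH$, and let $A$ be a non-empty compact convex set. Then $\supp K_h\subset A$ if and only if
\begin{equation}\label{lip}
h(\xi+\eta)\leq h(\xi)+h_A(\eta)\quad\text{for all }\xi,\eta\in W.
\end{equation}
In particular, $K_h$ is supported in the ball $\{|x|\leq R\}$ if and only if $h$ is $R$-Lipschitz.
\end{Prop}

\textsc{Proof.} Suppose $\supp K_h\subset A$. By Lemma~\ref{hatK}, the generator of $H^0(A;K_h)$ has a non-zero restriction to $A\cap\{\la x,\xi\ra\geq t\}$ exactly when $t\leq h(\xi)$. We have
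\begin{equation}\label{incl}
A\cap\{\la x,\xi+\eta\ra\geq t\}\ \subset\ A\cap\{\la x,\xi\ra\geq t-h_A(\eta)\}.
\end{equation}
Take $t=h(\xi+\eta)$. The generator is non-zero on the smaller set, hence on the larger one. This is \eqref{lip}.

Conversely, assume \eqref{lip} and let $x\notin A$. Choose $\eta$ with $\delta:=\la x,\eta\ra-h_A(\eta)>0$. For every $\xi$, the continuous function
$$\lambda\mapsto\la x,\xi+\lambda\eta\ra-h(\xi+\lambda\eta)$$
has all its difference quotients at least $\delta$. Thus every line parallel to $\eta$ meets the set $\{\xi:\la x,\xi\ra\leq h(\xi)\}$ in a closed ray. This set is therefore negligible, and the stalk of $K_h$ at $x$ is zero. $\Box$

\subsubsection{Proof of Theorem \ref{T2}: the equivalences}
Theorem~\ref{T1} and Proposition~\ref{support} give a)$\Leftrightarrow$b), and show that every Lipschitz $h$ occurs. The functor $R\xi_!$ preserves convolution and its unit, whence a)$\Rightarrow$d).

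Assume d). For $\xi\neq0$, the restriction map from $V$ to $\{\la x,\xi\ra\geq t\}$ is the map
$$H^\bullet(\R;R\xi_!F)\to H^\bullet([t,\infty);R\xi_!F).$$
So c) follows from Theorem~\ref{T1} and Lemma~\ref{hatK}, applied on the line.

Assume c). After a shift, $R\Gamma(V;F)\cong\kk$. Then $\widehat F$ is a sheaf and $c_F$ is surjective. Hence $\widehat F\cong\kk_H$, where $H$ is the closed set of those $(\xi,t)$ for which the restriction map is non-zero. For a fixed $\xi$, the set of such $t$ is stable under decreasing $t$. It is non-empty and bounded above, because $\supp F$ is compact. Thus $H=\{t\leq h(\xi)\}$ for a homogeneous function $h$. Apply \eqref{incl} to a ball $A\supset\supp F$. As in the previous proof, we get \eqref{lip}, so $h$ is Lipschitz. Finally, $F\cong I(E_h)=K_h$, which is b).

\subsubsection{Proof of Theorem \ref{T2}: constructibility}\label{constr}
We use that $\R$-constructibility is preserved by cones, tensor products, analytic inverse images, and direct images under analytic maps which are proper on the support \cite[Sec.~8.4]{KS}.

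Suppose $K_h$ is constructible with compact support. Then $E_h\cong\widehat{K_h}$ is constructible. The boundary of its support is the graph of $h$, which is therefore subanalytic.

Conversely, let $h\in\cH$ be subanalytic. Let $S\subset W$ be the unit sphere, $p':V\times S\to V$ the projection, and
$$U=\{(x,\omega)\in V\times S:\la x,\omega\ra>h(\omega)\}.$$
The complement of the set in \eqref{Kh} is $U\times(0,\infty)$. So $K_h$ is the cone of a morphism $Rp'_!\kk_U[n-1]\to\kk_V$. Since $U$ is subanalytic and $p'$ is proper, $K_h$ is constructible. $\Box$

\subsubsection{Examples}\label{examples}
Let $n\geq2$.

1) The function $h=\sqrt{|\xi_1\xi_2|}$ is subanalytic but not Lipschitz. By Sec.~\ref{constr} and Proposition~\ref{support}, $K_h$ is an invertible constructible object with unbounded support.

2) Let $h=rw(\theta)$, where $(r,\theta)$ are polar coordinates for $(\xi_1,\xi_2)$, and $w$ is a $C^1$ function on the circle whose derivative has unbounded variation. Then $K_h$ is invertible and has compact support. It is not in the subgroup generated by shifts and compact convex sets. Indeed, the restriction of a support function to a great circle has a derivative of bounded variation.

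3) Let $h=|\xi|$ on one closed ray and $h=0$ elsewhere. This function is upper semicontinuous, but not continuous. Since $\widehat{K_h}\cong E_h$, the object $K_h$ is not invertible. On the other hand, the transform of $R\xi_!K_h$ is the pull-back of $E_h$ under $(\lambda,t)\mapsto(\lambda\xi,t)$, and $\lambda\mapsto h(\lambda\xi)$ is continuous. So every $R\xi_!K_h$ is invertible. Thus d)$\Rightarrow$a) fails without the assumption on the support.

\subsection{Proof of Theorem \ref{T3}}

For $\varphi\in CF_c(V)$, set
$$\widehat\varphi(\xi,t):=\int_{\la x,\xi\ra\geq t}\varphi\,d\chi.$$
If $F$ is constructible with compact support, then $\widehat{\chi(F)}=\chi(\widehat F)$, see \cite[Sec.~9.7]{KS}. Every $\varphi$ is a finite sum $\sum m_j\one_{A_j}$, where the $A_j$ are compact and subanalytic. In particular, $\widehat\varphi$ is constructible.

The $A_j$ are definable in the o-minimal structure $\R_{\rm an}$, so the Fubini theorem for the compactly supported Euler characteristic $\chi_c$ applies \cite[Ch.~4]{vdD}. Compute $\chi_c$ of the set $\{(x,\xi)\in A_j\times W:\la x-y,\xi\ra\geq0\}$ by projecting to each of the two factors. We get
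\begin{equation}\label{eulerinv}
(-1)^n\varphi(y)=\int_W\widehat\varphi(\xi,\la y,\xi\ra)\,d\chi_c(\xi).
\end{equation}
Thus $\widehat\varphi$ determines $\varphi$.

\subsubsection{The transform of a unit}
The ring $CF_c(\R)$ is spanned by the indicators $\one_{[a,b]}$, $a\leq b$. Their convolution is the Minkowski sum, and $\int_{[t,\infty)}\one_{[a,b]}\,d\chi=\one_{t\leq b}$. The functions $\one_{t\leq b}$ are linearly independent. So $\one_{[a,b]}\mapsto T^b$ is a well defined ring homomorphism to the group ring $\Z[\R]$. Comparing the highest and the lowest exponents in a product shows that the units of $\Z[\R]$ are $\pm T^b$.

Let $\varphi$ be a unit. Its direct image under each $\xi$ is a unit of $CF_c(\R)$. Hence
\begin{equation}\label{unit}
\widehat\varphi(\xi,t)=\varepsilon\,\one_{t\leq h(\xi)},\qquad\varepsilon=\int_V\varphi\,d\chi=\pm1,
\end{equation}
for some homogeneous function $h$.

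\subsubsection{Estimate}
\begin{Claim}
The function $h$ in \eqref{unit} is Lipschitz.
\end{Claim}

\textsc{Proof.} Hardt's theorem \cite[Ch.~9]{vdD} says that a continuous definable map is topologically trivial over each piece of a finite definable partition of its target. Apply it to the maps
$$A_j\times W\to W\times\R,\qquad(x,\xi)\mapsto(\xi,\la x,\xi\ra).$$
Each piece meets the lines $\{\xi\}\times\R$ in a uniformly bounded number of points and intervals. So there are a number $N$ and sets $\Sigma(\xi)\subset\R$, each with at most $N$ elements, having the following property. If $[t,t']$ misses $\Sigma(\xi)$, then for every $j$ the inclusion
$$A_j\cap\{\la x,\xi\ra\geq t'\}\subset A_j\cap\{\la x,\xi\ra\geq t\}$$
is a homotopy equivalence.

Let all the $A_j$ lie in the ball $\{|x|\leq R\}$. Fix $\xi,\eta$ and put $\delta=R|\xi-\eta|$. For a given $j$, set
$$X_t=A_j\cap\{\la x,\xi\ra\geq t\},\qquad Y_t=A_j\cap\{\la x,\eta\ra\geq t\}.$$
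Then
$$Y_{t+2\delta}\subset X_{t+\delta}\subset Y_t\subset X_{t-\delta}.$$
Suppose $t$ is at a distance greater than $2\delta$ from $\Sigma(\xi)\cup\Sigma(\eta)$. The composition of any two consecutive inclusions is then a homotopy equivalence. So the middle inclusion is an isomorphism on homology, and $\chi(Y_t)=\chi(X_{t+\delta})=\chi(X_t)$.

It follows that $\widehat\varphi(\xi,t)=\widehat\varphi(\eta,t)$ outside a set of $t$ of measure at most $8N\delta$. By \eqref{unit}, $|h(\xi)-h(\eta)|\leq8NR|\xi-\eta|$. $\Box$

\subsubsection{Finishing the proof}
Since $\widehat\varphi$ is constructible, $h$ is subanalytic. By Theorem~\ref{T2}, $K_h$ is constructible with compact support. Choose $d$ with $(-1)^d=\varepsilon$. The functions $\varphi$ and $\chi(K_h[d])$ have the same transform, so they are equal by \eqref{eulerinv}.

By Theorem~\ref{T1}, any other lifting is of the form $K_g[d']$. Then \eqref{unit} forces $g=h$ and $(-1)^{d'}=\varepsilon$. $\Box$

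\subsection{Proof of Theorem \ref{T4}}\label{distance}

For $a\geq0$, let $B_a$ be the constant sheaf on the ball $\{|x|\leq a\}$. Objects $F,G$ are {\em $a$-isomorphic} \cite{KS18} if there are morphisms $u:B_a*F\to G$ and $v:B_a*G\to F$ such that both compositions
$$B_{2a}*F\to B_a*G\to F,\qquad B_{2a}*G\to B_a*F\to G$$
are induced by the restriction $B_{2a}\to B_0$. The distance is the infimum of such $a$.

\begin{Claim}\label{hom}
Let $h,g\in\cH$. The space $\Hom(K_h,K_g)$ is one-dimensional if $h\geq g$, and zero otherwise. Its non-zero elements induce isomorphisms on $R\Gamma_c(V;-)$.
\end{Claim}

\textsc{Proof.} Convolution with $K_{-g}$ is an equivalence. So our space is $\Hom(K_{h-g},\kk_{\{0\}})$, which is dual to $H^n_c(\{h\geq g\};\kk)$. This group is $\kk$ if $\{h\geq g\}=W$. Otherwise it vanishes, because $H^n_c$ of a non-empty open subset of $W$ surjects onto $H^n_c(W;\kk)$. The last statement is Lemma~\ref{hatK}, 2) at the point $(0,0)$. $\Box$

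\medskip

We have $B_a*K_h\cong K_{h+a|\xi|}$. Suppose $K_h$ and $K_g$ are $a$-isomorphic. The two compositions induce the identity on $R\Gamma_c\cong\kk$, so $u,v\neq0$. The Claim gives $|h-g|\leq a|\xi|$.

Conversely, suppose this inequality holds. Then non-zero morphisms $u,v$ exist. Rescale $v$ so that $R\Gamma_c(u)$ and $R\Gamma_c(v)$ are inverse to each other. The two compositions now agree with the required morphisms after applying $R\Gamma_c$. By the Claim, they are equal to these morphisms. $\Box$

\section{Invertibility criterion on the line}\label{point}

Here we prove the version of Theorem~\ref{crit} without parameters. Put $e_b:=\kk_{(-\infty,b]}$.

\begin{Prop}\label{line}
Let $P,Q\in\cC$ satisfy $P*Q\cong e_0$. Then $P\cong e_b[d]$ and $Q\cong e_{-b}[-d]$ for some $b\in\R$ and $d\in\Z$.
\end{Prop}

The proof occupies the rest of this section. Let $\cP=\bigoplus_iH^i(P)$ and $\cQ=\bigoplus_iH^i(Q)$ be the sums of the cohomology sheaves. Both are non-zero.

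\subsection{Interval subsheaves}
The functor $\Gamma_c$ on an interval has cohomological dimension one. So the hypercohomology spectral sequence degenerates, and \eqref{defC} holds for $\cP$ and $\cQ$. Consequently, for every $t$, the map
\begin{equation}\label{extend}
\Gamma_c([t,\infty);\cP)\to\cP_t
\end{equation}
is bijective.

Let $a\in\R$. Call a section of $\cP$ over $(a,\infty)$ {\em admissible} if it is non-zero and its support is bounded above. Since \eqref{extend} is surjective, every non-zero germ of $\cP$ at $t$ extends to an admissible section over some $(a,\infty)$ with $a<t$.

Since \eqref{extend} is injective, an admissible section which vanishes at a point vanishes everywhere to the right of it. Hence the support of an admissible section $\sigma$ is an interval $(a,b(\sigma)]$, and $\sigma$ defines an embedding
$$\kk_{(a,b(\sigma)]}\hookrightarrow\cP.$$
All of this applies to $\cQ$ as well.

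\subsection{The underived convolution}
Let $s:\R^2\to\R$ be the addition, and set $\cS:=s_!(\cP\boxtimes\cQ)$.

\begin{Claim}\label{quot}
We have $\cS\cong\kk_Z$, where $Z$ is either empty or a ray $(-\infty,c_0]$.
\end{Claim}

\textsc{Proof.} The functor $s_!$ has cohomological dimension one. So the edge maps
$$H^m(P*Q)\to s_!H^m(P\boxtimes Q)$$
are surjective. Over a field, $\bigoplus_mH^m(P\boxtimes Q)=\cP\boxtimes\cQ$. Thus $\cS$ is a quotient of $e_0$, that is, $\cS\cong\kk_Z$ for a closed set $Z\subset(-\infty,0]$.

By \eqref{defC} with $a=-\infty$ and the K\"unneth formula,
$$\Gamma_c(\R;\cS)=\Gamma_c(\R^2;\cP\boxtimes\cQ)=0.$$
Let $c\notin Z$. The set $Z\cap[c,\infty)$ is compact and open in $Z$, so its indicator is an element of $\Gamma_c(\R;\cS)$. Hence this set is empty, which proves the Claim. $\Box$

\subsection{All interval subsheaves end at the same point}
Let $\sigma$ and $\sigma'$ be admissible sections of $\cP$ and $\cQ$, with supports $J=(a,b]$ and $J'=(a',b']$. The functor $\boxtimes$ is exact and $s_!$ is left exact. So we get an embedding
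$$s_!\kk_{J\times J'}\hookrightarrow\cS.$$
The stalk of the left hand side at $c$ is $\Gamma_c\big((a,b]\cap[c-b',c-a');\kk\big)$. It is non-zero exactly when this intersection is non-empty and compact, that is, when
\begin{equation}\label{window}
\max(a+b',\,a'+b)<c\leq b+b'.
\end{equation}
The interval \eqref{window} is non-empty, and it must be an open subset of $Z$. By Claim~\ref{quot}, $Z=(-\infty,c_0]$ and $b+b'=c_0$.

Now fix $\sigma'$ and vary $\sigma$. We see that {\em the number $b=b(\sigma)$ is the same for all admissible sections of $\cP$.} Likewise, $b'$ is the same for all admissible sections of $\cQ$.

\subsection{The stalks have dimension at most one}
Suppose $\cP_t$ contains two independent germs. Extend them to admissible sections over a common interval $(a,\infty)$. Every non-trivial linear combination of the two sections is admissible, and so has the support $J=(a,b]$. Thus they define an embedding $\kk_J^{\oplus2}\hookrightarrow\cP$. As above, we get
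$$(s_!\kk_{J\times J'})^{\oplus2}\hookrightarrow\kk_Z,$$
which is impossible at the points \eqref{window}. Hence $\dim\cP_t\leq1$. In the same way, $\dim\cQ_t\leq1$.

\subsection{Finishing the proof}
The points where $\cP_t\neq0$ form a union of intervals $(a,b]$ with a common $b$. This union is an interval $J_0=(a_0,b]$, where $a_0\geq-\infty$. On each $(a,b]$, an admissible section trivializes $\cP$. So $\cP$ is a local system of rank one on $J_0$, and $\cP\cong\kk_{J_0}$. This sheaf is indecomposable, so $P$ has only one non-zero cohomology sheaf. Thus $P\cong\kk_{J_0}[d]$. Similarly, $Q\cong\kk_{J_0'}[d']$ with $J'_0=(a'_0,b']$.

Suppose $J_0$ is bounded. For $c\ll0$, the set $J_0\cap(c-J_0')$ is either empty or equal to $J_0$, hence negligible. Then $(P*Q)_c=0$, contrary to $P*Q\cong e_0$. Therefore $a_0=-\infty$, and likewise $a_0'=-\infty$.

Finally, $e_0\cong e_b[d]*e_{b'}[d']\cong e_{b+b'}[d+d']$ gives $b'=-b$ and $d'=-d$. $\Box$

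\section{Proof of Theorem \ref{crit}}\label{family}

By Proposition~\ref{line}, there are functions $h:W\to\R$ and $d:W\to\Z$ such that
\begin{equation}\label{fibers}
P_\xi\cong e_{h(\xi)}[d(\xi)],\qquad Q_\xi\cong e_{-h(\xi)}[-d(\xi)].
\end{equation}
It remains to see how these objects fit together. Example 3) of Sec.~\ref{examples} shows that \eqref{fibers} alone is not enough.

\subsection{Continuity of $h$}
Let $X\in\bD(W\times\R)$ be the pull-back of $P\boxtimes_WQ$ under $(\xi,t)\mapsto(\xi,t,-t)$. Let $\pi:W\times\R\to W$ be the projection. By base change,
\begin{equation}\label{anti}
R\pi_!X\cong(P\star Q)|_{W\times\{0\}}\cong\kk_W.
\end{equation}
By \eqref{fibers}, $X_\xi$ is the skyscraper sheaf $\kk_{\{h(\xi)\}}$, placed in degree zero.

Let $U\subset\R$ be open, and consider the morphism
$$R\pi_!(X_{W\times U})\to R\pi_!X\cong\kk_W.$$
If $h(\xi)\in U$, it is an isomorphism on the stalks at $\xi$. If $h(\xi)\notin U$, the stalk of its source is zero. So the source is a subsheaf of $\kk_W$, whose stalks are non-zero exactly on $h^{-1}U$. Hence $h^{-1}U$ is open, and $h$ is continuous.

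\subsection{Restriction to the graph}
Set
$$L:=(\xi\mapsto(\xi,h(\xi)))^{-1}P,\qquad L':=(\xi\mapsto(\xi,-h(\xi)))^{-1}Q.$$
The object $X$ is supported on the graph of $h$, which is closed and projects homeomorphically onto $W$. So \eqref{anti} reads $L\otimes L'\cong\kk_W$.

\begin{Claim}
The function $d$ is constant, and $L\cong\kk_W[d]$.
\end{Claim}

\textsc{Proof.} We have $\kk_W\cong\bigoplus_jH^{-j}(L)\otimes H^j(L')$. The $j$-th summand has non-zero stalks exactly where $d(\xi)=j$. Since $\kk_W$ is indecomposable, $d$ is constant. After a shift, $L$ and $L'$ are sheaves with one-dimensional stalks.

Given $\xi$, choose local sections $\sigma$ of $L$ and $\sigma'$ of $L'$ such that $\sigma\otimes\sigma'=1$ at $\xi$. This equality then holds in a neighborhood of $\xi$. So $\sigma$ vanishes nowhere in that neighborhood, and it trivializes $L$ there. Thus $L$ is a local system of rank one on $W$, hence constant. $\Box$

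\subsection{Finishing the proof}
Let $P'$ be the pull-back of $P$ under the homeomorphism $(\xi,t)\mapsto(\xi,t+h(\xi))$. It is supported on $W\times(-\infty,0]$, and its restriction to $W\times\{0\}$ is $L$.

Fix $N>0$. Let $P'_N$ be the restriction of $P'$ to $W\times[-N,0]$, and let $\pi_N$ be the projection of this set to $W$. The map $\pi_N$ is proper. By \eqref{fibers}, $P'_N$ is constant on its fibers. So the natural morphism
$$\pi_N^{-1}R\pi_{N*}P'_N\to P'_N$$
is an isomorphism on all stalks. Restricting it to $t=0$ gives $R\pi_{N*}P'_N\cong L\cong\kk_W[d]$.

Since $N$ is arbitrary, $P'[-d]$ is a local system of rank one on the contractible set $W\times(-\infty,0]$. Hence $P'\cong E_0[d]$ and $P\cong E_h[d]$. $\Box$

\section{Sheaves of abelian groups}\label{integers}

It remains to prove Theorem~\ref{T1} for $\kk=\Z$. All tensor products are now derived. The proofs of Lemmas~\ref{basic}--\ref{hatK} do not use that $\kk$ is a field. So the objects $K_h[d]$ are invertible and pairwise non-isomorphic, and $K_h*K_g\cong K_{h+g}$.

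\subsection{Reduction to prime fields}
Let $F$ be invertible. By the K\"unneth formula, $R\Gamma_c(V;F)$ is an invertible complex of abelian groups, that is, a shift of $\Z$. We may assume that it equals $\Z$.

Let $\kappa$ be a prime field. The object $F\otimes\kappa$ is invertible, and its compactly supported cohomology is in degree zero. So $F\otimes\kappa\cong K_{h_\kappa}$ for some $h_\kappa\in\cH$. The transform commutes with $\otimes\,\kappa$. By Lemma~\ref{hatK}, $c_F\otimes\kappa$ is an isomorphism on stalks for $t\leq h_\kappa(\xi)$, and $\widehat F\otimes\kappa$ vanishes elsewhere.

\begin{Claim}
The function $h_\kappa$ does not depend on $\kappa$.
\end{Claim}

\textsc{Proof.} Let $\ell$ be a prime, and suppose $h_\Q(\xi)<t\leq h_{\mathbb F_\ell}(\xi)$. Let $M$ be the stalk of $\widehat F$ at $(\xi,t)$. Since $M\otimes\Q=0$, the group $H^0(M)$ is torsion.

The element $c_F(1)\in H^0(M)$ has a non-zero image in $H^0(M\otimes\mathbb F_\ell)$, so it is not divisible by $\ell$. A torsion group which is not $\ell$-divisible has an element of order $\ell$. The group $H^{-1}(M\otimes\mathbb F_\ell)$ surjects onto the $\ell$-torsion of $H^0(M)$, so it is non-zero. This contradicts $M\otimes\mathbb F_\ell\cong\mathbb F_\ell$.

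Hence $h_{\mathbb F_\ell}\leq h_\Q$. The same argument for the inverse of $F$ gives $-h_{\mathbb F_\ell}\leq-h_\Q$. $\Box$

\subsection{Finishing the proof}
Write $h=h_\kappa$ and $H=\{t\leq h(\xi)\}$. A complex of abelian groups vanishes if its tensor products with all prime fields vanish. Apply this to the stalks of $\widehat F$ outside $H$, and to the stalks of the cone of $c_F$ on $H$. We get $\widehat F\cong\widehat F_H\cong\Z_H=E_h$. Hence $F\cong I(E_h)=K_h$. $\Box$

\end{document}
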